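\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\hc}{\hat c}
\newcommand{\hn}{\hat n}
\newcommand{\hw}{\hat w}
\newcommand{\hS}{\hat S}
\newcommand{\hQ}{\hat Q}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\negl}{O(R^{-\infty})}

\begin{document}
\title{On the highest efficiency with which fermionic atoms can be
converted to molecules in a finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently a balanced two-component Fermi gas can be
converted to diatomic molecules by local dynamics. The limit of one
half proposed for a statistical spin mixture is the first member of an
exact sequence, $1/2,\,7/12,\,19/30,\dots$, indexed by the number of
atom pairs that can influence one final orbital. For a macroscopic
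lattice gas in $d$ dimensions, the smallest unconverted fraction
attainable in a time $t$ is of order $t^{-d/2}$ at nonzero temperature.
At zero temperature, where total spin imposes no restriction, it is
$t^{-(d+1)/2}$ up to logarithms. The lower bounds hold for the
atom-molecule Hamiltonian with all molecular momenta and any sweep
profile. They are matched by a locally controlled protocol that needs no
singlet-triplet dephasing.
\end{abstract}

\maketitle

A magnetic field sweep through a Feshbach resonance turns a
two-component Fermi gas into a gas of bosonic molecules. The first
experiments converted about half of the atoms \cite{Regal,Strecker}, and
slower sweeps converted more \cite{Cubizolles,Greiner}. Pazy, Vardi and
Band \cite{PVB} traced the plateau to spin. In an incoherent mixture,
half of the unlike pairs are triplets, which cannot bind and which they
argued stay inert until they decorrelate. A related pair model was
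developed in Ref.~\cite{Chwedenczuk}. Later measurements found a
saturation value that depends on temperature, and were described by
phase-space and kinetic models \cite{Hodby,Williams}.

The dependence on sweep time is best understood in models with a single
molecular mode. There, power laws replace the Landau-Zener exponential
\cite{Pazy05,Altland}, and transition probabilities are known exactly
\cite{SinitsynLi,SunSinitsyn}. For the full many-body problem the known
restriction from spin is global: a gas of total spin $S$ retains at
least $2S$ atoms, as worked out for two-body losses in
Refs.~\cite{FossFeig,Rosso}. An unpolarized gas of $N$ atoms has
$S\lesssim\sqrt N$, so this restriction disappears in the thermodynamic
limit. For a Fermi sea, with $S=0$, it is empty at any size.

In this Letter we obtain limits on the efficiency $\eta$ that survive the
thermodynamic limit, and show that they can be reached. What matters is
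the spin of the atoms that are in causal contact during the sweep. We
first find the exact optimum when each final orbital can be influenced by
$V$ initial pairs, Eq.~(\ref{etaV}). It equals $1/2$ only for $V=1$. We
then find the optimum for a Fermi gas as a function of time and
temperature, Eqs.~(\ref{main}) and (\ref{mainT}). The thermal mechanism
is a ballistic counterpart of the fluctuation effect known from classical
diffusive annihilation \cite{Toussaint,Bramson}. Here it is established
for quantum dynamics with no assumption about transport. The
zero-temperature bound needs a different argument, based on the response
of the Fermi surface. To our knowledge these are the first such bounds
for a macroscopic gas that hold for every sweep of a given duration.

We place the atoms on a cube $\Lambda\subset\mathbb Z^d$, set $\hbar$,
$k_B$ and the lattice spacing to one, and use the maximum norm for
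distances. The Feshbach Hamiltonian is
\begin{align}
\hat H={}&-\sum_{\langle xy\rangle}\big[J(\ha_x^\dag\ha_y+\hb_x^\dag\hb_y)
+J_m\hc_x^\dag\hc_y+{\rm h.c.}\big]\nonumber\\
&+\sum_x\big[u^a_x\hn^a_x+u^b_x\hn^b_x+\nu_x\hc_x^\dag\hc_x
+U\hn^a_x\hn^b_x\big]\nonumber\\
&+g\sum_x\big(\ha_x^\dag\hb_x^\dag\hc_x+{\rm h.c.}\big).
\label{H}
\end{align}
The last term is the coupling of Ref.~\cite{PVB} in position space. The
molecules $\hc_x$ are bosons with no occupation cutoff. The detuning
$\nu_x(t)$ and the potentials $u^{a,b}_x(t)$ are arbitrary, so traps and
dephasing field gradients are included. Let
$\hw^a_x=\hn^a_x(1-\hn^b_x)$ and $\hw^b_x=\hn^b_x(1-\hn^a_x)$ project on
an unpaired atom at $x$. Then
\begin{equation}
\hQ=\sum_x(\hw^a_x-\hw^b_x)=2\hS^z
\end{equation}
is conserved. There are initially no molecules, and $1-\eta$ is the ratio
of the final to the initial mean number of atoms.

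We begin with the spin mixture of Ref.~\cite{PVB}. Take $P$ pairs, with
all atoms in distinct orbitals and each pair in the spin state
\begin{equation}
\tau_0=\tfrac12\big(|0,0\rangle\langle0,0|+|1,0\rangle\langle1,0|\big),
\end{equation}
the equal mixture of $|ab\rangle$ and $|ba\rangle$. It was argued in
Ref.~\cite{PVB} that atoms from two triplets cannot collide as a singlet.
However,
\begin{equation}
|1,0\rangle|1,0\rangle=\sqrt{2/3}\,|2,0\rangle-\sqrt{1/3}\,|0,0\rangle ,
\end{equation}
and two atoms taken from different triplets form a singlet with
probability $1/4$. Exchanging partners is therefore enough to continue
the conversion.

To make this quantitative, consider $n$ atoms in distinct orbitals. Define
a {\it round} as follows: pair the atoms at random, leaving one out if
$n$ is odd, and convert the singlet component of each pair by an ideal
Landau-Zener passage. The singlet projectors obey
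\begin{equation}
\sum_{i<j}\big(\tfrac14-\hat{\bf s}_i\cdot\hat{\bf s}_j\big)
=\tfrac18(n-2\hS)(n+2\hS+2),
\end{equation}
where $\hS$ has the total spin $S$ as its eigenvalue. (The same
combination governs the loss rate in Ref.~\cite{Rosso}.) A given pair is
chosen with probability at least $1/n$. A round therefore removes on
average at least $\langle n-2\hS\rangle/4$ atoms. It conserves $\hS$, so
\begin{equation}
\langle n-2\hS\rangle_{\rm after}\le\tfrac34\,
\langle n-2\hS\rangle_{\rm before}.
\label{round}
\end{equation}

Now consider any process that is covariant under spin rotations and
conserves total spin. Let $\Phi$ map final observables to operators on
the initial spins. For each final atomic orbital $x$, suppose that
$\Phi(\hn_x)$ and $\Phi(\hat s^z_x)$ act on a set of at most $V$ initial
pairs. These sets may overlap in any way, so the collisions may connect
the whole gas. Our first result is
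\begin{equation}
\eta\le\eta_V=1-\frac1{2V}\left[4^V\binom{2V}{V}^{-1}-1\right],
\label{etaV}
\end{equation}
and $\eta_V$ is the supremum whenever $V$ divides $P$. The values are
$1/2,\,7/12,\,19/30,\,187/280,\dots$, and
$1-\eta_V\simeq\sqrt{\pi/4V}$ for large $V$.

The proof uses the symmetrization familiar from unbiased estimation
\cite{Halmos}. Enlarge each set to exactly $V$ pairs, identify it with
$V$ reference pairs, and average over the $V!$ identifications. Doing this
to $\Phi(\hn_x)$ and $\Phi(\hat s^z_x)$ and summing over $x$ gives
permutation-invariant operators $\mathcal N$ and $\mathcal S$ on $V$
pairs. If every pair starts in an arbitrary state $\tau$, conservation of
spin gives
\begin{equation}
\Tr\tau^{\otimes V}\mathcal S=(P/V)\,\Tr\tau^{\otimes V}\hS^z .
\end{equation}
The states $\tau^{\otimes V}$ span the permutation-invariant operators,
so $\mathcal S=(P/V)\hS^z$. Since $\hn_x\ge2\hat s^z_x$, we have
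$\mathcal N\ge(P/V)2\hS^z$. Also, $\mathcal N$ is rotation invariant.
Testing this inequality on the vectors with $S^z=S$ therefore gives
$\mathcal N\ge(P/V)2\hS$, and
\begin{equation}
1-\eta=\frac{\Tr\tau_0^{\otimes V}\mathcal N}{2P}
\ge\frac{\Tr\tau_0^{\otimes V}\,2\hS}{2V}.
\end{equation}
The state $\tau_0^{\otimes V}$ is a mixture of spin configurations with
$S^z=0$. These are permutations of one another, so all have the same
distribution of $S$. That distribution is $m_S/\binom{2V}{V}$, where
$m_S$ is the multiplicity of spin $S$ among $2V$ atoms. The identity
$\sum_S(2S+1)m_S=4^V$ now gives Eq.~(\ref{etaV}). Conversely, divide the
gas into groups of $V$ pairs and apply $k$ rounds in each. By
Eq.~(\ref{round}) the efficiency is at least $\eta_V-(3/4)^k$.

We turn to the dependence on time. Each species now starts as an ideal
Fermi gas with occupation $f(k)=[e^{(\varepsilon(k)-\mu)/T}+1]^{-1}$,
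where $\varepsilon(k)=-2J\sum_i\cos k_i$. The initial state $\rho$ is the
part of the infinite gas lying in $\Lambda$. It is Gaussian, with
correlation matrix
\begin{equation}
F_{xy}=\langle\ha_y^\dag\ha_x\rangle=\int_k f(k)e^{ik\cdot(x-y)},\quad
\int_k\equiv\int\!\frac{d^dk}{(2\pi)^d},
\end{equation}
for each species. We take $0\le T\le J$ and fix $\mu$ inside the band, not
at a van Hove energy. The symbols $\lesssim$ and $\gtrsim$ hide positive
constants that depend only on $d$ and $\mu/J$. In particular, the initial
density lies between two such constants.

By a {\it protocol} we mean a unitary evolution of the atoms, the
molecules and any spinless auxiliary systems, the latter starting in a
fixed state. It must conserve $\hQ$ and the total number of free and bound
atoms. We say that it has speed $v$ if, for $\hw=\hw^a_x$ or $\hw^b_x$
and each of the four atomic Majorana operators $\gamma$ at any site $z$,
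\begin{equation}
\|[\hw(t),\gamma]\|\le12\,e^{vt-|x-z|}.
\label{LR}
\end{equation}
The Lieb-Robinson theorem \cite{LR,NSY} gives Eq.~(\ref{LR}) for any
time-dependent, parity-even Hamiltonian with arbitrary on-site terms and
nearest-neighbor terms of norm at most $J_b$. In that case $v$ is $J_b$
times a constant depending only on $d$. We show below that
Eq.~(\ref{LR}) also holds for the Hamiltonian (\ref{H}), with
\begin{equation}
v=2de\max(J,|J_m|)+3(|g|+|U|).
\label{v}
\end{equation}

Let $\eta_{\rm opt}$ be the supremum of $\eta$ over protocols of speed $v$
and duration $t$, and put
\begin{equation}
\ell=vt,\qquad
\Delta=\left(\frac{T}{J\ell^{d}}+\frac1{\ell^{d+1}}\right)^{1/2}.
\end{equation}
Our main result is that there is an $\ell_0$, depending only on $d$ and
$\mu/J$, such that for $\ell\ge\ell_0$, all $0\le T\le J$ and all
sufficiently large $\Lambda$,
\begin{equation}
\frac{\Delta}{(\ln\ell)^{2d+1}}\lesssim1-\eta_{\rm opt}
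\lesssim\Delta\,(\ln\ell)^{1/2}.
\label{main}
\end{equation}
For $T>0$ the logarithms can be removed once $\ell$ exceeds a threshold
that also depends on $T/J$:
\begin{equation}
\sqrt{T/J}\;\ell^{-d/2}\lesssim1-\eta_{\rm opt}
\lesssim\sqrt{T/J}\;\ell^{-d/2}.
\label{mainT}
\end{equation}
The lower bounds count only singly occupied sites. They remain true if
every doubly occupied site is called a molecule, as in a Hubbard model
with arbitrary $U(t)$.

To prove Eq.~(\ref{v}) we adapt the method of J\"unemann {\it et al.}
\cite{Junemann} for spin-boson models, in which the unbounded boson field
is absorbed in a unitary rotation. With $\psi_x=(\ha_x,\hb_x^\dag)^T$,
the Heisenberg equations are
\begin{align}
i\dot\psi_x&=\mathcal M_x\psi_x-J\sigma_z\sum_{y\sim x}\psi_y,\nonumber\\
i\dot{\hc}_x&=\nu_x\hc_x-J_m\sum_{y\sim x}\hc_y+g\hb_x\ha_x,\\
\mathcal M_x&=\begin{pmatrix}u^a_x+U\hn^b_x&g\hc_x\\
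g\hc_x^\dag&-u^b_x-U\hn^a_x\end{pmatrix}.\nonumber
\end{align}
Let $\hat N$ be the number of atoms and $\Gamma=i\gamma(-1)^{\hat N}$.
This Hermitian unitary commutes with every $\hc_x$, and with $\psi_x$ for
$x\ne z$. Put $X_x=\|[\psi_x(t),\Gamma]\|$ and
$Y_x=\|[\hc_x(t),\Gamma]\|$. The $Y_x$ are finite because the equation for
$\hc_x$ is linear with a bounded source. In
\begin{equation}
[\mathcal M_x\psi_x,\Gamma]=\mathcal M_x[\psi_x,\Gamma]
+[\mathcal M_x,\Gamma]\psi_x
\end{equation}
the first term does not change the norm, because $\mathcal M_x$ is
Hermitian and generates a unitary evolution. No domain problem arises,
since $\mathcal M_x$ preserves finite-dimensional particle-number sectors.
The detuning likewise contributes only a phase. Using
$\|\psi_x\|\le\sqrt2$ and
$\|[\mathcal M_x,\Gamma]\|\le|g|Y_x+2|U|X_x$, we find
\begin{align}
X_x(t)&\le2\sqrt2\,\delta_{xz}+\int_0^t\!\Big[J\sum_{y\sim x}X_y\nonumber\\
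&\qquad\qquad+\sqrt2\,|g|Y_x+2\sqrt2\,|U|X_x\Big],\\
Y_x(t)&\le\int_0^t\!\Big[|J_m|\sum_{y\sim x}Y_y+2|g|X_x\Big].\nonumber
\end{align}
Gronwall's inequality applied to $\max_xe^{|x-z|}\max(X_x,Y_x)$ gives
$X_x\le2\sqrt2\,e^{vt-|x-z|}$. Finally, $\hw$ is even and is a product of
four fermion operators, so
$\|[\hw(t),\gamma]\|=\|[\hw(t),\Gamma]\|\le4X_x$. This is Eq.~(\ref{LR}).

We use Eq.~(\ref{LR}) in the following form. Let $\Phi(\hw)$ be $\hw(t)$
averaged over the initial state of the molecules and auxiliary systems.
Let $B_r(x)$ be the set of sites of $\Lambda$ within distance $r$ of $x$.
Define $\Phi_r(\hw)$ by applying $A\mapsto(A+\gamma A\gamma)/2$ to
$\Phi(\hw)$ for each Majorana operator outside $B_r(x)$. Then
$\Phi_r(\hw)$ is an even operator on $B_r(x)$ and lies between 0 and 1.
Summing Eq.~(\ref{LR}) over those Majorana operators gives
\begin{equation}
\|\Phi(\hw)-\Phi_r(\hw)\|\lesssim e^{-r/4},\qquad
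r\ge R\equiv\lceil4\ell\rceil .
\label{local}
\end{equation}
We write $\negl$ for quantities that decay faster than any power of $R$,
uniformly in $T$, $\Lambda$ and the protocol.

We also need two properties of Gaussian states. For any Hermitian matrix
$F$, define $\rho[F]$ by Wick's determinant formula for the $a$ atoms,
leaving the $b$ atoms in their initial state. It is a state when
$0\le F\le1$. Restricting it to a set $B$ replaces $F$ by its submatrix
$F_B$. Let $\rho'[F;h]$ be the derivative of $\rho[F+\lambda h]$ at
$\lambda=0$.

Determinants are affine under rank-one changes, so
$\rho[F+\lambda uu^\dag]$ is affine in $\lambda$. For a unit vector $u$,
the cofactor expansion shows that its slope is
$(2\hn_u-1)\rho[F^\perp]$, where $F^\perp$ is the compression of $F$ to
the orthogonal complement of $u$. This slope has trace norm 2 when
$0\le F\le1$. Diagonalizing $h$ and integrating along a segment gives, for
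$0\le F,\tilde F\le1$,
\begin{align}
\|\rho'[F;h]\|_1&\le2\|h\|_1,\nonumber\\
\|\rho[F]-\rho[\tilde F]\|_1&\le2\|F-\tilde F\|_1,\label{cont}\\
\|\rho'[F;h]-\rho'[\tilde F;h]\|_1&\le4\|h\|_1\|F-\tilde F\|_1.\nonumber
\end{align}
The middle line is a number-conserving form of a bound of Bittel {\it et
al.} \cite{Bittel}.

The second property is a decomposition similar to that of determinantal
processes into mixtures \cite{Hough}. Suppose that
\begin{equation}
h=\sum_{j=1}^Mu_ju_j^\dag,\qquad h\le\kappa F,\qquad h\le\kappa(1-F).
\label{dom}
\end{equation}
Then $\rho_\sigma=\rho[F+\kappa^{-1}\sum_j\sigma_ju_ju_j^\dag]$ is a state
for every choice of signs $\sigma_j=\pm1$. The expression is affine in
each $\sigma_j$, so averaging over independent fair signs gives
\begin{equation}
\rho[F]=\E\,\rho_\sigma,\qquad
\rho'[F;h]=\kappa\,\E\Big[\Big(\sum_j\sigma_j\Big)\rho_\sigma\Big].
\label{signs}
\end{equation}
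For $0\le A\le1$, split the second average according to whether
$|\sum_j\sigma_j|$ exceeds $\lambda$. Hoeffding's inequality yields
\begin{equation}
|\Tr\rho'[F;h]A|\le\kappa\big(\lambda\,\Tr\rho[F]A
+2Me^{-\lambda^2/2M}\big).
\label{response}
\end{equation}
Thus a rare event cannot respond strongly to a change of $F$.

The lower bound in Eq.~(\ref{main}) follows by confronting
Eq.~(\ref{response}) with a sum rule: every extra $a$ atom must be left
unpaired. We add the extra atoms near the Fermi surface. On $(0,\pi)^d$
the energy increases with each $k_i$, with slope at most $2J$. The Fermi
surface crosses the diagonal of this cube, and near that point it is a
graph over $(k_2,\dots,k_d)$. Place a grid of spacing $3/R$ in these
coordinates on a small fixed patch of the surface. From each grid point,
add further points in steps of $3/R$ along $k_1$, up to a displacement
$\theta T/J$, with $\theta\le1/2$ small and fixed. This gives momenta
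$p_1,\dots,p_M$ with $\mu\le\varepsilon(p_j)\le\mu+T$ and
\begin{equation}
R^{d-1}(1+RT/J)\lesssim M\lesssim R^d .
\label{M}
\end{equation}
For large $R$ the cubes $D_j^\pm=p_j\pm[0,1/R]^d$ lie in $(0,\pi)^d$ and
are disjoint for different $j$. Almost everywhere, $f\ge1/4$ on $D_j^-$
and $1-f\ge1/4$ on $D_j^+$. Set $u_j(y)=e^{ip_j\cdot y}$ on $\Lambda$,
$h=\sum_ju_ju_j^\dag$ and $\rho'=\rho'[F;h]$. Conservation of $\hQ$ gives
the sum rule
\begin{equation}
\sum_x\Tr\rho'\,\Phi(\hw^a_x-\hw^b_x)=\Tr\rho'\hQ=M|\Lambda| .
\label{sumrule}
\end{equation}

Condition (\ref{dom}) fails for the infinite Fermi sea, where $F$ is a
projector, but it nearly holds within each light cone. Fix $x$ and let
$B=B_R(x)$. For a unit vector $u$ supported in $B$, put
$\tilde u(k)=\sum_yu(y)e^{-ik\cdot(y-x)}$, so that
\begin{equation}
u^\dag hu=\sum_j|\tilde u(p_j)|^2,\qquad
u^\dag Fu=\int_kf\,|\tilde u|^2 .
\end{equation}
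On $D_j^\pm$ we have $|(k-p_j)\cdot(y-x)|\le d$. There $\tilde u$ differs
from its Taylor polynomial about $p_j$ of degree $m=\lceil\ln R\rceil$ by
at most
\begin{equation}
\delta=|B|^{1/2}d^{m+1}/(m+1)!=\negl .
\end{equation}
For a polynomial of degree at most $m$ in each variable, the squared
modulus at a corner of a cube is at most $(m+1)^{2d}$ times its mean over
the cube. This follows from the Legendre expansion, the Cauchy-Schwarz
inequality and $\sum_{l\le m}(2l+1)=(m+1)^2$. Hence
\begin{equation}
|\tilde u(p_j)|^2\le2(m+1)^{2d}
\Big[R^d\!\int_{D_j^\pm}\!|\tilde u|^2d^dk+\delta^2\Big].
\end{equation}
Summing over $j$, once for each sign, we obtain
\begin{equation}
h_B\le\kappa(F_B+\epsilon),\qquad h_B\le\kappa(1-F_B+\epsilon),
\end{equation}
with $\kappa=8(2\pi)^d(m+1)^{2d}R^d$ and $\epsilon=M\delta^2$.

The matrix $\tilde F=(F_B+\epsilon)/(1+2\epsilon)$ therefore satisfies
Eq.~(\ref{dom}) with $2\kappa$ in place of $\kappa$, and
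$\|\tilde F-F_B\|_1\le\epsilon|B|=\negl$. Apply Eq.~(\ref{response}) to
$\tilde F$ with $A=\Phi_R(\hw)$ and $\lambda=\sqrt M\ln R$. Returning to
$F_B$ by Eq.~(\ref{cont}) and using Eq.~(\ref{local}), we get
\begin{equation}
|\Tr\rho'\Phi_R(\hw)|\le2\kappa\sqrt M\ln R\;\langle\hw(t)\rangle+\negl .
\label{siteb}
\end{equation}
To replace $\Phi_R$ by $\Phi$, write
$\Phi-\Phi_R=\sum_{r\ge R}(\Phi_{r+1}-\Phi_r)$. The restriction of $\rho'$
to $B_{r+1}(x)$ has trace norm at most $2M(2r+3)^d$, so by
Eq.~(\ref{local}) these terms add up to $\negl$. Inserting
Eq.~(\ref{siteb}) into Eq.~(\ref{sumrule}) now gives, for large $R$,
\begin{equation}
\frac1{|\Lambda|}\sum_x\langle\hw^a_x(t)+\hw^b_x(t)\rangle
\ge\frac{\sqrt M}{4\kappa\ln R}.
\end{equation}
Together with Eq.~(\ref{M}), this is the lower bound in Eq.~(\ref{main}).

At fixed $T>0$ the logarithms are avoided by following a single spin
fluctuation. Let $\phi$ be convolution on $\mathbb Z^d$ with the symbol
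\begin{equation}
\sqrt{f(1-f)}=\frac1{2\cosh[(\varepsilon-\mu)/2T]} .
\end{equation}
The symbol is analytic, so the kernel of $\phi$ decays exponentially. Take
a cube $B$ of side $R$ at the center of a cube $B^+\subset\Lambda$ of side
$5R$, and put $h=1_\Lambda\phi\,1_B\,\phi\,1_\Lambda$. Since $\phi^2$ has
symbol $f(1-f)$, the spectral decomposition of $h$ satisfies
Eq.~(\ref{dom}) with $\kappa=1$. Moreover, for large $R$,
\begin{equation}
\Tr h^2=R^d\Big[\int_kf^2(1-f)^2+o(1)\Big]\gtrsim R^d\,T/J,
\end{equation}
because the shell $|\varepsilon-\mu|\le T$ has volume $\gtrsim T/J$.

In the state $\rho_\sigma$ the mean of $\hQ$ is
$Z=\sum_j\sigma_j\lambda_j$, where $\lambda_j$ are the eigenvalues of $h$.
From $\E Z^2=\Tr h^2$, $\E Z^4\le3(\E Z^2)^2$ and H\"older's inequality,
$\E|Z|\ge(\Tr h^2/3)^{1/2}$. Conservation of $\hQ$ gives
\begin{equation}
\E|Z|=\sum_x\E\big[{\rm sgn}(Z)\,\Tr\rho_\sigma\Phi(\hw^a_x-\hw^b_x)\big].
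\label{Z}
\end{equation}
By Eq.~(\ref{signs}), each term is at most
$\langle\hw^a_x(t)+\hw^b_x(t)\rangle$. We use this for $x\in B^+$.

If $x$ lies at distance $D>2R$ from $B$, replace $\Phi$ by $\Phi_r$ with
$r=\lfloor D/2\rfloor$. By Eq.~(\ref{cont}), $\rho_\sigma$ and $\rho$
differ on $B_r(x)$ by at most $2\,\Tr h_{B_r(x)}$ in trace norm, which is
exponentially small in $D$. Up to such errors the trace in Eq.~(\ref{Z})
is independent of $\sigma$, while $\E\,{\rm sgn}(Z)=0$. The sites outside
$B^+$ therefore contribute a total that vanishes as $R\to\infty$. Hence
every cube of side $5R$ retains on average $\gtrsim(R^dT/J)^{1/2}$
unpaired atoms. Tiling $\Lambda$ with such cubes proves the lower bound in
Eq.~(\ref{mainT}).

It remains to construct a protocol that reaches these limits. Each site
carries a spinless memory. We use layers of one- and two-site gates that
conserve particle number and commute with spin rotations. Each gate is
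generated in a time $\pi/J_b$ by a Hamiltonian of norm at most $J_b$ with
the same symmetries. Choosing $J_b$ so that the speed is $v$, a layer
takes a time $\lesssim1/v$. We first record and convert all doubly
occupied sites.

A round within a cube of side $s$ then takes $\lesssim s$ layers, in three
steps. First, the occupation pattern, but not the spins, is copied into
the memories and passed along each axis in turn, until every site holds
it. Second, the occupied sites are paired consecutively in a random order
of the sites drawn beforehand, and partners are moved to adjacent sites.
Any permutation of a $d$-dimensional grid of side $s$ can be carried out
in $(2d-1)s$ layers of nearest-neighbor swaps \cite{Alon}, and each site
can compute the schedule from its memory. Third, a gate acting only on
the designated pairs converts their singlet components to molecules, which
stay in place. Each step conserves the total spin of the cube, so
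Eq.~(\ref{round}) applies.

We work on successively doubled scales, as in hierarchical matchings of
random points \cite{Holroyd}. At stage $j=1,\dots,j_*$, perform $3(d+2)$
rounds in each dyadic cube of side $2^j$. The total time is
$\lesssim2^{j_*}/v$, so we can take $2^{j_*}\gtrsim\ell$. Cubes cut by the
boundary are negligible for large $\Lambda$.

Let $n_j$ be the mean density of atoms after stage $j$. Let $b_j$ be the
initial value of $\langle2\hS_B\rangle/|B|$ for a cube $B$ of side $2^j$.
Stages up to $j$ act within these cubes and leave $b_j$ unchanged. We have
$n_0=b_0$. Since $(3/4)^3<1/2$, Eq.~(\ref{round}) gives
$n_j\le b_j+2^{-(d+2)}n_{j-1}$, and so
\begin{equation}
n_{j_*}\le\sum_{j=0}^{j_*}2^{-(d+2)(j_*-j)}\,b_j .
\label{rec}
\end{equation}
This holds on average over the random orders, hence also for some fixed
choice of them.

To bound $b_j$, use the rotation invariance of $\rho$. For a cube $B$ of
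side $s$,
\begin{align}
\langle2\hS_B\rangle^2&\le3\langle\hQ_B^2\rangle=6\,\Tr F_B(1-F_B)
\nonumber\\
&=6s^d\!\int_kf(1-f)+6\!\!\sum_{x\in B,\,y\notin B}\!\!|F_{xy}|^2 ,
\end{align}
where $y$ runs over $\mathbb Z^d$. The integral is $\lesssim T/J$ because
the density of states is bounded near $\mu$. The last sum is at most
\begin{equation}
s^{d-1}\sum_{i=1}^d\sum_z\min(|z_i|,s)\,|F_{z0}|^2 .
\end{equation}
Along any line parallel to an axis, $f$ has total variation at most 2.
Parseval's identity therefore gives, for integers $q\ge0$,
\begin{align}
\sum_{2^q\le|z_i|<2^{q+1}}\!\!|F_{z0}|^2
&\lesssim\int_k|f(k+2^{-q}e_i)-f(k)|^2\nonumber\\
&\lesssim2^{-q}.
\end{align}
Summing over $q$ bounds the last sum by a constant times $s^{d-1}\ln2s$,
uniformly in $T$. This is the familiar logarithmic enhancement of number
fluctuations in a Fermi sea \cite{Gioev}. Thus
\begin{equation}
b_j\lesssim\left[\frac{T}{J\,2^{jd}}+\frac{j+1}{2^{j(d+1)}}\right]^{1/2}.
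\end{equation}
The right side is at most $2^{(d+1)(j_*-j)/2}$ times its value at $j_*$.
The sum in Eq.~(\ref{rec}) is therefore geometric, and
\begin{equation}
1-\eta\lesssim\left[\frac{T}{J\ell^d}+\frac{\ln\ell}{\ell^{d+1}}
\right]^{1/2}.
\end{equation}
This proves the upper bounds in Eqs.~(\ref{main}) and (\ref{mainT}).

In summary, spin limits conversion to one half when each pair evolves on
its own, and Eq.~(\ref{etaV}) gives the exact limit when more pairs take
part. In a macroscopic gas no sweep approaches full conversion
exponentially in time. In three dimensions the best possible unconverted
fraction falls as $t^{-3/2}$ at nonzero temperature and, up to logarithms,
as $t^{-2}$ at zero temperature, with a crossover at $T\sim J/vt$.
Singlet-triplet dephasing cannot improve these exponents, since the lower
bounds use only conservation of $\hS^z$. Nor is it needed to reach them,
since the protocol conserves total spin.

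The time-dependent results are proved on a lattice, and the logarithmic
gap at zero temperature remains open. The optimal protocol uses
site-resolved control and a memory that absorbs entropy. A uniform field
sweep obeys the lower bounds, but we do not claim that it attains them,
and the saturation observed in bulk gases \cite{Hodby,Williams} can lie
well below these limits. The first step beyond one half could be tested
with four atoms in optical tweezers, where repeated exchange of partners
should raise the efficiency toward $7/12$ and no further.

\end{document}
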